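\documentclass[10pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\dil}{\mathsf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem*{rema*}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Quadratic oscillations and linearizability: optimal exponents]
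{Quadratic oscillations and linearizability for the $L^2$-critical
Schr\"odinger equation: optimal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $L^2$-critical semi-classical nonlinear Schr\"odinger equation in
any space dimension $n$. R.~Carles and S.~Keraani proved, for $n\le2$, that the
nonlinearity is negligible exactly when a space-time norm of the free solution
tends to zero. We replace this criterion by optimal two-sided bounds. We then
find how this norm depends on the largest correlation $\delta$ of the datum with
a quadratically oscillating Gaussian. For data of unit mass, it is
$O(\delta^\theta)$ for every $\theta<1/(n+2)$, and for no $\theta>1/(n+2)$. The
endpoint is proved for $n=1$ and left open for $n\ge2$. As an application, we
obtain a profile decomposition with the optimal power rate for the remainder.
The proof combines decoupling, a stopping time and a bush argument in phase
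space.
\end{abstract}
\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq:nls}
i\e\partial_tu^\e+\frac12\e^2\Delta u^\e=\lambda\e^2|u^\e|^{4/n}u^\e\ ;\quad
u^\e_{\mid t=0}=u_0^\e\in L^2(\R^n),
\end{equation}
where $n\ge1$, $0<\e\le1$ and $\lambda=\pm1$. We compare its solution with the
free wave $v^\e=e^{i\e\frac t2\Delta}u_0^\e$. Set $\gamma=2+4/n$. Following
\cite{CFG,CK}, we call $u^\e$ \emph{linearizable} on a time interval $I^\e\ni0$
if $u^\e-v^\e\to0$ in $L^\infty(I^\e;L^2)$ as $\e\to0$. For $n=1,2$ and data
bounded in $L^2$, Carles and Keraani \cite[Theorem~1.2]{CK} proved that this is
equivalent to
\begin{equation}\label{eq:crit}
\e\|v^\e\|_{L^\gamma(I^\e\times\R^n)}^\gamma\longrightarrow0 .
\end{equation}
They also showed that when \eqref{eq:crit} fails, the data contain a focusing
profile, typically carrying a quadratic oscillation \cite[Corollary~1.7]{CK}.
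Both results rest on a profile decomposition, obtained in \cite{MV} for $n=2$
and in \cite{CK} for $n=1$. B\'egout and Vargas \cite{BV} extended it to all
$n$, which lifts the restriction on the dimension.

These statements come from extracting subsequences, and they give no rate. Two
questions remain. How far is $u^\e$ from $v^\e$, for a given value of the
quantity in \eqref{eq:crit}? How large must a quadratic oscillation be in order
to produce a given nonlinear effect? All the estimates below hold for each fixed
$\e$, with constants independent of $\e$, of the datum and of the time interval.

\begin{nota}
Let $I\ni0$ be an interval of length $|I|\in\,]0,+\infty]$. We set
\begin{align*}
\cM&=\|u_0^\e\|_{L^2}, &
\cS&=\e^{1/\gamma}\|v^\e\|_{L^\gamma(I\times\R^n)},\\
\cD&=\sup_t\|u^\e(t)-v^\e(t)\|_{L^2}, &
\cP&=\sup_t|\ip{u^\e(t)-v^\e(t)}{v^\e(t)}|.
\end{align*}
The suprema are taken over the times $t\in I$ at which the maximal solution of
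\eqref{eq:nls} is defined.
\end{nota}

\begin{theo}[Linearizability]\label{theo:lin}
Let $n\ge1$. There exist $c,C,\eta_0>0$, depending only on $n$, with the
following properties.
\begin{itemize}
\item[i)] We always have $\cM\cD\ge\cP\ge c\min(\cS,1)^\gamma$.
\item[ii)] If $\cS\le\eta_0$, then $u^\e$ is defined on $I$, and
$\cP\le C\cS^\gamma$, $\cD\le C\cS^{\gamma-1}$. If moreover $u_0^\e\in H^1$, then
\[
\sup_{t\in I}\|\e\nabla(u^\e-v^\e)(t)\|_{L^2}\le C\cS^{4/n}\|\e\nabla u_0^\e\|_{L^2}.
\]
\item[iii)] These bounds on $\cD$ are optimal. Let $I=[0,1]$, and let
$M_*,S_*,D_*>0$ satisfy $S_*\le c$ and
$S_*^\gamma/M_*\le D_*\le S_*^{\gamma-1}$. Then there is a datum for which
$\cM/M_*$, $\cS/S_*$ and $\cD/D_*$ all lie in $[c,C]$.
\end{itemize}
\end{theo}

This contains both parts of \cite[Theorem~1.2]{CK}, in every dimension. By iii),
the assumption of bounded mass cannot be removed from that theorem. On the other
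hand, $\cP\to0$ is equivalent to \eqref{eq:crit} with no assumption on the mass.
The proof of Theorem~\ref{theo:lin} is short, and uses no profile decomposition.
The second question is harder.

\begin{defin}\label{def:packet}
Let $\phi(x)=\pi^{-n/4}e^{-|x|^2/2}$. A \emph{wave packet adapted to $I$} is a
function
\[
G^\e=e^{-i\e\frac{t_0}2\Delta}\left(\frac{e^{ix\cdot\xi_0/\sqrt\e}}{(h\sqrt\e)^{n/2}}\,
\phi\left(\frac{x-x_0}{h\sqrt\e}\right)\right),
\quad t_0\in I,\ \ 0<h\le|I|^{1/2},\ \ x_0,\xi_0\in\R^n.
\]
We write $\delta=\sup|\ip{u_0^\e}{G^\e}|$, the supremum being over all such packets.
\end{defin}

Explicitly, $G^\e$ is a constant multiple of
\[
\exp\left(i\frac{x\cdot\xi_0}{\sqrt\e}
-\frac{|x-y_0|^2}{2\e(h^2-it_0)}\right),\qquad y_0=x_0-\sqrt\e\,t_0\xi_0 .
\]
When $h^2\ll|t_0|$, it carries the quadratic phase $-|x-y_0|^2/(2\e t_0)$. Our
main result is the following.

\begin{theo}[Refined Strichartz estimate]\label{theo:main}
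Let $n\ge1$ and $0<\theta<\frac1{n+2}$, or let $n=1$ and $\theta=\frac13$. Then
\begin{equation}\label{eq:main}
c_n\,\delta\le\cS\le C_{n,\theta}\,\delta^\theta\cM^{1-\theta}.
\end{equation}
For every $n$ and every $I$, the upper bound is false if $\theta>\frac1{n+2}$.
\end{theo}

\begin{rema*}
Estimates of this type go back to \cite{MVV,Bourgain98} for $n=2$, \cite{CK} for
$n=1$ and \cite{BV} for $n\ge3$. The best explicit exponent that we know of is
\[
\theta=\frac1{(n+1)(n+2)},
\]
due to Killip and Visan \cite[Proposition~4.24 and the proof of
Proposition~4.25]{KV}. There $I=\R$, and $\widehat\phi$ is replaced by the
indicator function of a cube. See \cite{JKV} for a version with potentials when
$n=1$. Wang and Zhang \cite{WZ} obtained sharp bounds for $n=1$ in terms of the
largest wave packet at a single scale $R$; these involve a power of $R$. The
number $1/(n+2)$ is also the one dictated by the Strichartz inequality for
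orthonormal systems \cite{FLLS}. Theorem~\ref{theo:main} says that a single
function with small wave packet coefficients disperses essentially as well as a
density matrix with small operator norm.
\end{rema*}

\begin{rema*}
We do not know whether \eqref{eq:main} holds with $\theta=1/(n+2)$ when $n\ge2$.
Our proof in that case uses decoupling at the critical exponent, where some loss
is unavoidable.
\end{rema*}

We give two applications. The first one measures the obstructions to
linearizability.

\begin{cor}\label{cor:obst}
Assume $\cM\le M_0$ and let $\kappa>0$. There is $c=c(n,\kappa,M_0)>0$ such that
\[
\delta\ge c\,\cP^{\frac n2+\kappa}\quad\text{and}\quad
\delta\ge c\,\cD^{\frac{n(n+2)}{n+4}+\kappa}.
\]
If $n=1$, then $\delta\ge c(M_0)\max(\cP,\cD)^{1/2}$. The exponent $n/2$ for
$\cP$, and the exponent $1/2$ for $\cD$ when $n=1$, cannot be lowered.
\end{cor}

We do not claim that the exponent of $\cD$ is optimal for $n\ge2$. The second
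application is a profile decomposition for a single datum, with explicit
profiles and a rate.

\begin{cor}\label{cor:prof}
Let $\theta$ be as in Theorem~\ref{theo:main}. For every $\ell\ge1$, there exist
wave packets $G_j^\e$ adapted to $I$ and numbers $c_j$ such that
\begin{gather*}
u_0^\e=\sum_{j=1}^\ell c_jG_j^\e+w_\ell^\e,\qquad
\cM^2=\sum_{j=1}^\ell|c_j|^2+\|w_\ell^\e\|_{L^2}^2,\\
\e^{1/\gamma}\big\|e^{i\e\frac t2\Delta}w_\ell^\e\big\|_{L^\gamma(I\times\R^n)}
\le C_{n,\theta}\,\ell^{-\theta/2}\cM .
\end{gather*}
This statement is false for $\theta>1/(n+2)$.
\end{cor}

\begin{rema*}
Several ideas in the proofs come from earlier work.\\
\noindent$\bullet$ Testing the Duhamel term against the free wave is a standard
device in nonlinear inverse scattering; see e.g.\ \cite{KMV}.\\
\noindent$\bullet$ For $n=1$, we use the bilinear identity of \cite{OT} and a
layer-cake argument in the manner of Rumin \cite{Rumin}.\\
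\noindent$\bullet$ The iteration of decoupling in Lemma~\ref{lem:stop} is the one
behind the refined decoupling theorem \cite{GIOW} and its weighted form
\cite{CIW}. Lemma~\ref{lem:bush} is a phase space version of Bourgain's bush
argument \cite{Bourgain91}. Refined decoupling was combined with two-ends and
bush arguments by Wang and Wu \cite{WW}, for the restriction problem. The
specific difficulty here is that discarding wave packets from a function may
increase $\delta$, which obstructs the usual induction on scales. We use a
stopping time instead, and always estimate the coefficients of the original
function.\\
\noindent$\bullet$ The covering argument of \S\ref{sec:general} adapts Tao's
sparse decomposition \cite{Tao99} to the symmetry group of the equation.
\end{rema*}

\tableofcontents

\section{Preliminary estimates}

The substitution $u^\e(t,x)=\e^{-n/4}u(t,x/\sqrt\e)$ turns \eqref{eq:nls} into
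the same equation with $\e=1$. It does not change $\cM,\cS,\cD,\cP$ or $\delta$.
We therefore take $\e=1$ from now on.

We write $U(t)=e^{i\frac t2\Delta}$, $Uf$ for the function $(t,x)\mapsto U(t)f(x)$,
and $D=-i\nabla$. The $L^2(\R^n)$ norm is denoted by $\|\cdot\|$, the Fourier
transform is unitary, and $L^q(I)$ stands for $L^q(I\times\R^n)$. We set
\[
p=\frac{n+2}2,\qquad\text{so that}\quad\frac1p+\frac2\gamma=1 .
\]
An exponent written $C$ depends only on $n$. Until Section~\ref{sec:lin}, the
interval $I$ need not contain $0$.

\subsection{Known estimates}

We use four published results. The first consists of the Strichartz inequalities
(see \cite{Caz}): for $0\in I$,
\begin{equation}\label{eq:str}
\|Uf\|_{L^\gamma(\R)}\lesssim\|f\|,\qquad
\Big\|\int_0^tU(t-s)F(s)\,ds\Big\|_{L^\gamma(I)\cap L^\infty(I;L^2)}
\lesssim\|F\|_{L^{\gamma'}(I)}.
\end{equation}
The second is local smoothing (see \cite{CS,Caz}): if $\widehat f$ vanishes for
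$|\xi|\le R$, then
\begin{equation}\label{eq:kato}
\int_\R\int_{|x|\le L}|Uf|^2\,dxdt\lesssim\frac LR\|f\|^2 .
\end{equation}
The third is the decoupling theorem of Bourgain and Demeter \cite{BD}, in its
local form \cite{BDguide}. Let $K\ge1$, $\beta\ge100(n+1)$ and
$w(X)=(1+|X|_\infty/K)^{-\beta}$ for $X=(t,x)$. For $j\in\Z^n$ with
$|j|_\infty\le2\sqrt K$, let $f_j\in L^2$ have Fourier support in
$K^{-1/2}(j+[-1,1]^n)$. Then for every $\kappa>0$,
\begin{equation}\label{eq:dec}
\Big\|\sum_jUf_j\Big\|_{L^\gamma(w)}^2\lesssim_{\kappa,\beta}
K^\kappa\sum_j\|Uf_j\|_{L^\gamma(w)}^2 .
\end{equation}
(To match the usual statement, split the sum into $O(1)$ subsums with disjoint
Fourier supports.) The fourth is \cite[Proposition~4.24]{KV}. With
$q=2(n^2+3n+1)/n^2>\gamma$ and $f_Q=\one_Q(D)f$,
\begin{equation}\label{eq:KV}
\|Uf\|_{L^\gamma(\R)}\lesssim\|f\|^{\frac{n+1}{n+2}}
\Big(\sup_Q|Q|^{\frac{n+2}{nq}-\frac12}\|Uf_Q\|_{L^q(\R)}\Big)^{\frac1{n+2}},
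\end{equation}
where $Q$ ranges over the dyadic cubes.

\subsection{Wave packets}

For $z=(y,\eta)\in\R^{2n}$ and $h>0$, let
\[
\tau_zf(x)=e^{ix\cdot\eta}f(x-y),\qquad \dil_hf(x)=h^{-n/2}f(x/h).
\]
The unitary operators $g=e^{i\alpha}U(-t_0)\tau_z\dil_h$ form a group $\G$. We
say that $g$ is adapted to $I$ if $t_0\in I$ and $h^2\le|I|$. In that case, so
are $g\tau_{z'}$ and $\tau_{z'}g$ for all $z'$. The quantity of
Definition~\ref{def:packet} is
\[
\delta_I(f)=\sup\{|\ip f{g\phi}|\ ;\ g\text{ adapted to }I\}\le\|f\|.
\]
Replacing $f$ by $g^{-1}f$ and $I$ by $h^{-2}(I-t_0)$ changes neither
$\delta_I(f)$ nor $\|Uf\|_{L^\gamma(I)}$. Indeed, $|Uf|$ only undergoes an affine
change of variables and a multiplication by a constant.

For the facts on Gaussians used below, see \cite[Chapters 1 and 4]{Folland}. For
every $g\in\G$,
\begin{equation}\label{eq:inv}
f=\int\ip f{g\tau_z\phi}\,g\tau_z\phi\,\frac{dz}{(2\pi)^n},\qquad
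\|f\|^2=\int|\ip f{g\tau_z\phi}|^2\frac{dz}{(2\pi)^n}.
\end{equation}
In particular, $\delta_I(f)>0$ if $f\ne0$. The group $\G$ acts on $\R^{2n}$ by
affine maps $z\mapsto A_gz+z_g$. Here $\tau_z$ acts by translation, $U(t)$ by
$(x,\xi)\mapsto(x+t\xi,\xi)$, and $\dil_h$ by $(x,\xi)\mapsto(hx,\xi/h)$. The
singular values of $A_g$ are $\sigma_g\ge1$ and $1/\sigma_g$, each with
multiplicity $n$. We put $|g|=\sigma_g+|z_g|$, and note that
\begin{equation}\label{eq:size}
|gg'|\le|g|\,|g'|,\qquad|g^{-1}|\le|g|^2 .
\end{equation}
The Wigner function of $g\phi$ is $\pi^{-n}\exp(-|A_g^{-1}(z-z_g)|^2)$. Moyal's
identity then gives
\[
|\ip{g\phi}\phi|^2=2^n(\sigma_g+\sigma_g^{-1})^{-n}
\exp\big(-z_g\cdot(1+A_gA_g^T)^{-1}z_g\big),
\]
and therefore
\begin{equation}\label{eq:gauss}
|\ip{g\phi}\phi|\lesssim\sigma_g^{-n/2}e^{-|z_g|^2/(4\sigma_g^2)}\lesssim|g|^{-n/2}.
\end{equation}
For a Schwartz function $a$, let
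$\cN(a)=\int|\ip a{\tau_z\phi}|(1+|z|)^{n/2}dz$. This is bounded by a fixed finite
sum of norms $\|x^\alpha\partial^{\alpha'}a\|$.

\begin{lem}\label{lem:packets}
Let $a,b,\psi$ be Schwartz functions.
\begin{itemize}
\item[i)] If $g$ is adapted to $I$, then $|\ip f{ga}|\le\cN(a)\delta_I(f)$. In
particular, for $t\in I$, $h^2\le|I|$ and $x,\xi\in\R^n$,
\begin{equation}\label{eq:point}
|\psi(h(D-\xi))U(t)f(x)|\lesssim_\psi h^{-n/2}\delta_I(f).
\end{equation}
\item[ii)] For every $g\in\G$, $|\ip{ga}b|\lesssim\cN(a)\cN(b)|g|^{-n/2}$.
\item[iii)] We have $\delta_I(f)\lesssim\|Uf\|_{L^\gamma(I)}$.
\item[iv)] There is $\theta_0=\theta_0(n)\in\,]0,1]$ such that
$\|Uf\|_{L^\gamma(\R)}\lesssim\delta_\R(f)^{\theta_0}\|f\|^{1-\theta_0}$.
\end{itemize}
\end{lem}

\begin{proof}
For i), expand $a$ by \eqref{eq:inv}. The left side of \eqref{eq:point} equals
$h^{-n/2}|\ip f{ga}|$, with $g=U(-t)\tau_{(x,\xi)}\dil_h$ and
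$\widehat a=(2\pi)^{-n/2}\overline\psi$.

For ii), expand $a$ and $b$, and use \eqref{eq:gauss} together with
$|g|\le(1+|z|)(1+|z'|)\,|\tau_{z'}^{-1}g\tau_z|$.

For iii), by symmetry it suffices to bound $\ip f\phi$ when $0\in I$ and
$|I|\ge1$. Then the closure of $I$ contains an interval $J\subset[-1,1]$ of length $1$. Apply
H\"older's inequality to $\ip f\phi=\int_J\ip{U(t)f}{U(t)\phi}dt$.

For iv), interpolate the $L^q$ norm in \eqref{eq:KV} between $L^\gamma$ and
$L^\infty$, and use \eqref{eq:str}. This gives, for some $\theta_1>0$,
\[
\|Uf\|_{L^\gamma(\R)}\lesssim\|f\|^{1-\theta_1}\sup_{g\in\G}|\ip f{ga}|^{\theta_1},
\qquad\widehat a=\one_{[0,1]^n}.
\]
Mollify $\widehat a$ at a scale $s\le1$. Then $a=a_1+a_2$ with
$\cN(a_1)\lesssim s^{-C}$ and $\|a_2\|\lesssim s^{1/2}$. By i),
$|\ip f{ga}|\lesssim s^{-C}\delta_\R(f)+s^{1/2}\|f\|$, and we optimize in $s$.
\end{proof}

Point iii) is the lower bound in \eqref{eq:main}. The next lemma is the matching
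pursuit algorithm of \cite{MZ}.

\begin{lem}\label{lem:greedy}
For $f\in L^2$ and $\ell\ge1$, we can write $f=\sum_{j=1}^\ell c_jg_j\phi+w$, where
the $g_j$ are adapted to $I$, $\|f\|^2=\sum|c_j|^2+\|w\|^2$, and
$\delta_I(w)\le\ell^{-1/2}\|f\|$.
\end{lem}

\begin{proof}
Start with $w=f$. As long as $\delta_I(w)>\ell^{-1/2}\|f\|$, choose an adapted $g$
such that $c=\ip w{g\phi}$ satisfies $|c|>\ell^{-1/2}\|f\|$, and replace $w$ by
$w-cg\phi$. Each step lowers $\|w\|^2$ by $|c|^2$, so there are fewer than $\ell$
steps. Take the remaining coefficients equal to zero.
\end{proof}

\subsection{A refined Strichartz estimate in dimension one}

With $f'=f$, the next result is the endpoint case of Theorem~\ref{theo:main}.

\begin{prop}\label{prop:1d}
Let $n=1$. For all $f,f'\in L^2(\R)$,
\[
\int_I\int_\R|Uf|^4|Uf'|^2\,dxdt\lesssim\delta_I(f)^2\|f\|^2\|f'\|^2 .
\]
\end{prop}

\begin{proof}
The map $(\eta,\eta')\mapsto(\eta-\eta',(\eta^2-\eta'^2)/2)$ is injective off the
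diagonal, with Jacobian $|\eta-\eta'|$. Plancherel's theorem in $(t,x)$ thus
gives, for a bounded multiplier $\vartheta$,
\begin{equation}\label{eq:bil}
\big\|\vartheta(D)\big(Uf_1\,\overline{Uf_2}\big)\big\|_{L^2(\R^2)}^2
=\iint\frac{|\vartheta(\eta-\eta')|^2}{|\eta-\eta'|}
|\widehat{f_1}(\eta)|^2|\widehat{f_2}(\eta')|^2\,d\eta\,d\eta',
\end{equation}
whenever the right side is finite.

Assume $f\neq0$, and set $\rho=|Uf|^2$ and $\rho'=|Uf'|^2$. Fix a real
$\psi\in C_0^\infty(]{-1},1[)$ with $\int\psi^2=1$. For $a>0$, define
\[
f'_{a,\xi}=\psi\Big(\frac{D-\xi}a\Big)f',\qquad
\rho'_a=\frac1a\int|Uf'_{a,\xi}|^2\,d\xi .
\]
Then $\rho'_a=\vartheta(D/a)\rho'$ with $\vartheta(\eta)=\int\psi(s)\psi(s+\eta)ds$.
Since $|1-\vartheta(\eta)|\lesssim\min(1,|\eta|)$, \eqref{eq:bil} yields
\begin{equation}\label{eq:high}
\int_0^\infty\|\rho'-\rho'_a\|_{L^2(\R^2)}^2\,da\lesssim\|f'\|^4 .
\end{equation}

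Let $\chi\in C_0^\infty(\R;[0,1])$ equal $1$ on $[-2,2]$, and put
$f_{a,\xi}=f-\chi((D-\xi)/a)f$. Let $a_0=|I|^{-1/2}$. By \eqref{eq:point}, there is
$b=C_0\delta_I(f)^2$, with $C_0$ an absolute constant, such that
\[
(\rho-ba)_+\le2|Uf_{a,\xi}|^2\quad\text{on }I\times\R,
\text{ for all }a>a_0\text{ and }\xi\in\R .
\]
The Fourier supports of $f_{a,\xi}$ and $f'_{a,\xi}$ are at distance at least $a$.
By \eqref{eq:bil},
\[
\int_I\!\int(\rho-ba)_+\rho'_a
\le\frac2a\int\big\|Uf_{a,\xi}\,\overline{Uf'_{a,\xi}}\big\|_{L^2(\R^2)}^2d\xi
\le2\iint_{|\eta-\eta'|\ge a}
\frac{|\widehat f(\eta)|^2|\widehat{f'}(\eta')|^2}{|\eta-\eta'|}\,d\eta\,d\eta'.
\]
The integral of the right side over $a>0$ is $2\|f\|^2\|f'\|^2$. Set
\[
X=\int_{a_0}^\infty\!\int_I\!\int(\rho-ba)_+^2\,dx\,dt\,da
=\frac1{3b}\int_I\!\int(\rho-ba_0)_+^3 ,
\]
which is finite by \eqref{eq:str}. By \eqref{eq:high} and the Cauchy--Schwarz
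inequality,
\[
\frac1{2b}\int_I\!\int(\rho-ba_0)_+^2\rho'
=\int_{a_0}^\infty\!\int_I\!\int(\rho-ba)_+\rho'
\lesssim\big(X^{1/2}+\|f\|^2\big)\|f'\|^2 .
\]
When $f'=f$, the middle term is at least $X$. Hence $X\lesssim\|f\|^4$, and for
general $f'$ we get $\int_I\int(\rho-ba_0)_+^2\rho'\lesssim b\|f\|^2\|f'\|^2$.
Finally, $\int_I\int(ba_0)^2\rho'\le b^2\|f'\|^2$ and $b\lesssim\|f\|^2$.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}: the refined Strichartz estimate}

We first treat bounded frequencies and bounded time intervals, with a small loss.
We then remove both restrictions, and finally prove that the exponent is optimal.

\subsection{Bounded frequencies}

\begin{prop}\label{prop:loc}
Let $\kappa>0$. If $\widehat f$ is supported in $\{|\xi|\le1\}$ and $I$ is bounded,
then
\begin{equation}\label{eq:loc}
\|Uf\|_{L^\gamma(I)}^\gamma\lesssim_\kappa(1+|I|)^\kappa\,
\delta_I(f)^{2/n}\|f\|^{2+2/n}.
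\end{equation}
\end{prop}

Fix an integer $m\ge2$. In this subsection the implicit constants may depend on
$m$, but \emph{the exponents $C$ do not}. Let $K$ be the smallest perfect square
such that $K\ge36n$ and $K^m\ge16|I|$. Then $K\lesssim(1+|I|)^{1/m}$. Since $m$ is
arbitrary, it suffices to prove \eqref{eq:loc} with $K^C$ in place of
$(1+|I|)^\kappa$. After a time translation and a dilation, we may assume that
$I=[0,K^m[$ and that $\widehat f$ is supported in $\{|\xi|\le1/4\}$.

Write $u=Uf$ and $\delta=\delta_I(f)$. Let $\mu$ be the measure $|u|^\gamma dxdt$ on
$I\times\R^n$, and $\|\mu\|<\infty$ its total mass. Let $\Lambda>0$ be a threshold,
to be chosen at the end.

For $0\le k\le m$, let $\J_k$ be the partition of $I$ into intervals of length
$K^k$. For $J\in\J_k$, let $t_J$ be its left endpoint and $h_J=K^{k/2}$. We view a
point $l=(y,\eta)\in\R^{2n}$ as the line $l(t)=y+t\eta$, and we set
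\[
g_{J,l}=U(-t_J)\tau_{(l(t_J),\eta)}\dil_{h_J},\qquad
V_Jf(l)=(2\pi)^{-n/2}\ip f{g_{J,l}\phi},\qquad H_J=|V_Jf|^2 .
\]
By \eqref{eq:inv}, $V_J$ is an isometry from $L^2(\R^n)$ into $L^2(\R^{2n})$.
Moreover $g_{J,l}$ is adapted to $I$. Thus
\[
\int H_J\,dl=\|f\|^2\quad\text{and}\quad H_J\le\delta^2 .
\]
Define the tubes, the set of heavy lines, and the mass which these lines carry:
\begin{gather*}
T_J(l)=\{(t,x)\ ;\ t\in J,\ |x-l(t)|\le K^2h_J\},\qquad
E_J=\{l\ ;\ \mu(T_J(l))>\Lambda\},\\
Y_k=\sum_{J\in\J_k}\int_{E_J}H_J\,dl .
\end{gather*}
The trivial bound is $Y_k\le K^{m-k}\|f\|^2$. It can be improved because few lines
are heavy at two separated times.

\begin{lem}\label{lem:bush}
For $1\le k\le m$, we have
$Y_k\lesssim\|f\|^2+K^{4n}\delta^2\|\mu\|^2\Lambda^{-2}$.
\end{lem}

\begin{proof}
We have $Y_m\le\|f\|^2$. Let $k<m$, $J\in\J_k$, $J\subset J'\in\J_{k+1}$, and
$h=h_J$. For $g=g_{J,l}^{-1}g_{J',l'}$, the linear part $A_g$ is that of
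$U(s)\dil_{\sqrt K}$, with $s=(t_J-t_{J'})/h^2\in[0,K]$. Hence
$\sigma_g\le2\sqrt K$. The translation part satisfies
\[
|z_g|=d_J(l,l'):=\big(h^{-2}|l(t_J)-l'(t_J)|^2+h^2|\eta-\eta'|^2\big)^{1/2}.
\]
By \eqref{eq:gauss}, the kernel of $V_JV_{J'}^*$ is $O(e^{-d_J(l,l')^2/(16K)})$.

Let $\widetilde E_J$ be the open $K$-neighborhood of $E_J$ for the distance $d_J$.
A ball of radius $r$ for $d_J$ has measure $c_nr^{2n}$. By Schur's test, the
operator $\one_{E_J}V_JV_{J'}^*(1-\one_{\widetilde E_J})$ has norm
$O(K^ne^{-K/32})$. Since $V_Jf=V_JV_{J'}^*V_{J'}f$, we obtain
\begin{equation}\label{eq:propag}
\int_{E_J}H_J\le2\int_{\widetilde E_J}H_{J'}+O(K^{-m})\|f\|^2 .
\end{equation}

If $d_J(l,l')<K$, then $|l(t)-l'(t)|\le2Kh$ on $J$, and so
\[
T_J(l)\subset\widetilde T_J(l'):=\{(t,x)\ ;\ t\in J,\ |x-l'(t)|\le2K^2h\}
\subset T_{J'}(l').
\]
Therefore $\widetilde E_J\subset E_{J'}$, and $\mu(\widetilde T_J(l'))>\Lambda$ for all
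$l'\in\widetilde E_J$.

Now let $J_1,J_2\in\J_k$ be distinct, non-adjacent subintervals of $J'$. Fix
points $(t_i,x_i)\in J_i\times\R^n$. The set of lines with
$|l(t_i)-x_i|\le2K^2h$ for $i=1,2$ has measure
$O\big((K^2h)^{2n}|t_1-t_2|^{-n}\big)=O(K^{4n})$. By Fubini's theorem,
\[
\Lambda^2\,|\widetilde E_{J_1}\cap\widetilde E_{J_2}|
\le\int\mu(\widetilde T_{J_1}(l))\,\mu(\widetilde T_{J_2}(l))\,dl
\lesssim K^{4n}\mu(J_1\times\R^n)\,\mu(J_2\times\R^n).
\]
Among any $N$ intervals of $\J_k$, there are at least $N-2$ non-adjacent pairs.
Hence
\[
\sum_{J\subset J'}\one_{\widetilde E_J}\le2\cdot\one_{E_{J'}}
+\sum_{J_1,J_2}\one_{\widetilde E_{J_1}\cap\widetilde E_{J_2}},
\]
where the last sum is over such pairs. We sum \eqref{eq:propag} over the at most
$K^m$ intervals $J$, and use $H_{J'}\le\delta^2$ on the intersections. This gives
\[
Y_k\le4Y_{k+1}+O\big(K^{4n}\delta^2\|\mu\|^2\Lambda^{-2}+\|f\|^2\big),
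\]
and the lemma follows by downward induction on $k$.
\end{proof}

\begin{lem}\label{lem:stop}
We have
\[
\|\mu\|\lesssim K^C\Lambda^{1/p}\Big(\|f\|^2+\sum_{k=1}^mY_k
+\delta^2\|\mu\|^2\Lambda^{-2}\Big).
\]
\end{lem}

\begin{proof}
Fix $\psi\in C_0^\infty(]{-3/4},3/4[^n)$ with $\sum_{j\in\Z^n}\psi(\cdot-j)=1$. For
$0\le k\le m-1$ and $\xi\in K^{-k/2}\Z^n$, put
\[
u_{k,\xi}=\psi(K^{k/2}(D-\xi))u,\qquad
|(t,x)|_{k,\xi}=\max\big(K^{-k-1}|t|,\ K^{-1-k/2}|x-t\xi|_\infty\big).
\]
Note that $u=u_{0,0}$. To each $J\in\J_{k+1}$ and $y\in K^{1+k/2}\Z^n$ we associate
the point $X_B=(t_J,y)$, the box
\[
B=\{X\in J\times\R^n\ ;\ |X-X_B|_{k,\xi}\le1\},
\]
and the weight $w_B(X)=(1+|X-X_B|_{k,\xi})^{-\beta}$. Here
$\beta=\gamma\nu+100(n+1)$ and $\nu=m+n$. These boxes form a family $\B_{k,\xi}$,
which covers $I\times\R^n$ with bounded overlap. A symmetry from $\G$ reduces any
given box to the case $k=0$, $\xi=0$, $X_B=0$; we call this the normalized case.

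A box is \emph{heavy} if $\mu(B)>\Lambda$, and \emph{light} otherwise. Set
\[
L_k=\sum_\xi\sum_{\substack{B\in\B_{k,\xi}\\ \text{light}}}
\mu(B)^{1/p}\|u_{k,\xi}\|_{L^\gamma(w_B)}^2,\qquad
Z_k=\sum_\xi\sum_{\substack{B\in\B_{k,\xi}\\ \text{heavy}}}
\|u_{k,\xi}\|_{L^\gamma(w_B)}^2 .
\]

\medskip
\noindent{\bf First step: the initial scale.}
For $B\in\B_{0,0}$ we have $\mu(B)=\mu(B)^{1/p}\|u\|_{L^\gamma(B)}^2$. By
\eqref{eq:point}, $|u|\lesssim\delta$ on $B$. If $B$ is heavy, then
$\mu(B)^{1/p}\le\Lambda^{1/p-2}\mu(B)^2$. Summing over $B$, we find
\begin{equation}\label{eq:start}
\|\mu\|\lesssim L_0+K^C\delta^2\Lambda^{1/p-2}\|\mu\|^2 .
\end{equation}

\medskip
\noindent{\bf Second step: decoupling on the light boxes.}
Let $k\le m-2$. Write $\xi'\sim\xi$ if $\xi'\in K^{-(k+1)/2}\Z^n$ and
$|\xi'-\xi|_\infty\le2K^{-k/2}$. Each $\xi'$ is related to $O(1)$ points $\xi$, and
\[
u_{k,\xi}=\psi(K^{k/2}(D-\xi))\sum_{\xi'\sim\xi}u_{k+1,\xi'} .
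\]
In the normalized case, the multiplier is the convolution in $x$ with a fixed
Schwartz function. It is therefore bounded on $L^\gamma(w_B)$, uniformly in $K$. So
\eqref{eq:dec} gives, for every $B\in\B_{k,\xi}$,
\begin{equation}\label{eq:onestep}
\|u_{k,\xi}\|_{L^\gamma(w_B)}^2\lesssim K^{1/m}\sum_{\xi'\sim\xi}
\|u_{k+1,\xi'}\|_{L^\gamma(w_B)}^2 .
\end{equation}

Fix $\xi'\sim\xi$. From the definitions,
\begin{equation}\label{eq:norms}
|X|_{k+1,\xi'}\le3K^{-1/2}|X|_{k,\xi}\le\tfrac12|X|_{k,\xi}.
\end{equation}
The boxes of $\B_{k+1,\xi'}$ are twice as wide as their spacing. By
\eqref{eq:norms}, each $B\in\B_{k,\xi}$ is thus contained in some
$B'\in\B_{k+1,\xi'}$. Choose one, and write $B\to B'$. We have
\begin{equation}\label{eq:group}
\#\{B\to B'\}\lesssim K^p,\qquad\sum_{B\to B'}\mu(B)\lesssim\mu(B'),\qquad
\sum_{B\to B'}w_B\lesssim w_{B'} .
\end{equation}
The first two bounds follow from the bounded overlap, since $|B'|=K^p|B|$. For the
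third one, let $s=|X-X_{B'}|_{k+1,\xi'}$. If $s\le2$, we use
$\sum_{B\in\B_{k,\xi}}w_B\lesssim1$. If $s>2$, then \eqref{eq:norms} gives
$|X-X_B|_{k,\xi}\ge s\sqrt K/6$ for all $B\to B'$. The sum is then
$O(K^{p-\beta/2}s^{-\beta})=O(s^{-\beta})$.

By H\"older's inequality and \eqref{eq:group},
\[
\sum_{\substack{B\to B'\\ \text{light}}}\mu(B)^{1/p}\|u_{k+1,\xi'}\|_{L^\gamma(w_B)}^2
\lesssim\min\big(\mu(B')^{1/p},K\Lambda^{1/p}\big)\,
\|u_{k+1,\xi'}\|_{L^\gamma(w_{B'})}^2 .
\]
Together with \eqref{eq:onestep}, this proves
$L_k\lesssim K^{1/m}(L_{k+1}+K\Lambda^{1/p}Z_{k+1})$. Iterating, we get
\begin{equation}\label{eq:iter}
L_0\lesssim KL_{m-1}+K^2\Lambda^{1/p}\sum_{k=1}^{m-1}Z_k .
\end{equation}

\medskip
\noindent{\bf Third step: from boxes to lines.}
Let $B\in\B_{k,\xi}$ be associated to $(J,y)$. For a line $l$ with slope $\eta$, set
\[
\omega_B(l)=\big(1+K^{k/2}|\eta-\xi|\big)^{-\nu}
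\big(1+K^{-1-k/2}|l(t_J)-y|\big)^{-\nu}.
\]
We claim that
\begin{equation}\label{eq:onepacket}
\big\|\psi(K^{k/2}(D-\xi))Ug_{J,l}\phi\big\|_{L^\gamma(w_B)}\lesssim K^C\omega_B(l).
\end{equation}
In the normalized case, and with $l=(y',\eta)$, the modulus of this function is a
constant times
\[
K^{n/4}\Big|\int e^{i(x-y')\cdot\zeta}\,
e^{-it|\zeta|^2/2}\psi(\zeta)e^{-K|\zeta-\eta|^2/2}\,d\zeta\Big|.
\]
Integrating by parts against $e^{i(x-y')\cdot\zeta}$, we bound it by
\[
K^{n/4}(1+|\eta|)^{-\nu}\Big(1+\frac{|x-y'|}{K+|t|}\Big)^{-\nu}
\le K^{n/4}\,\omega_B(l)\Big(1+\frac{|t|+|x|}K\Big)^{\nu},
\]
up to a constant. By the choice of $\beta$, this gives \eqref{eq:onepacket} with
$C=n/4+(n+1)/\gamma$.

Expand $f$ on the packets $g_{J,l}\phi$ by \eqref{eq:inv}. Since
$\int\omega_B\,dl\lesssim K^n$, the Minkowski and Cauchy--Schwarz inequalities yield
\begin{equation}\label{eq:convert}
\|u_{k,\xi}\|_{L^\gamma(w_B)}^2\lesssim K^C\int H_J(l)\,\omega_B(l)\,dl .
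\end{equation}
For fixed $J$ and $l$, the sum of $\omega_B(l)$ over all $(\xi,y)$ is $O(1)$. Since
$\J_m=\{I\}$, we deduce
\begin{equation}\label{eq:top}
L_{m-1}\lesssim K^C\Lambda^{1/p}\|f\|^2 .
\end{equation}
Next, suppose that $K^{k/2}|\eta-\xi|\le K$ and $K^{-1-k/2}|l(t_J)-y|\le K$. Then
$|x-l(t)|\le3K^{2+k/2}\le K^2h_J$ on $B$, that is, $B\subset T_J(l)$. If $B$ is
heavy, this forces $l\in E_J$. The remaining pairs $(\xi,y)$ contribute
$O(K^{n-\nu})=O(K^{-m})$ to the sum of the $\omega_B(l)$. Summing
\eqref{eq:convert} over the heavy boxes, we therefore obtain
\begin{equation}\label{eq:heavy}
Z_k\lesssim K^C\big(Y_{k+1}+\|f\|^2\big).
\end{equation}
The lemma follows from \eqref{eq:start}, \eqref{eq:iter}, \eqref{eq:top} and
\eqref{eq:heavy}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loc}]
We may assume $f\ne0$. The two lemmas give
\[
\|\mu\|\lesssim K^C\Lambda^{1/p}\big(\|f\|^2+\delta^2\|\mu\|^2\Lambda^{-2}\big).
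\]
Choose $\Lambda=\delta\|\mu\|/\|f\|$. Then
$\|\mu\|^{1-1/p}\lesssim K^C\delta^{1/p}\|f\|^{2-1/p}$. Since $p-1=n/2$, this is
$\|\mu\|\lesssim K^C\delta^{2/n}\|f\|^{2+2/n}$.
\end{proof}

\subsection{The general case}\label{sec:general}

Let $I$ be any interval, $\|f\|=1$, $u=Uf$ and $\delta=\delta_I(f)\in\,]0,1]$. Since
$2/(n\gamma)=1/(n+2)$, we have to prove that
\begin{equation}\label{eq:goal}
\|u\|_{L^\gamma(I)}^\gamma\lesssim_\kappa\delta^{2/n-\kappa}\quad\text{for every }\kappa>0 .
\end{equation}

Let $N$ be the smallest integer such that $N\ge2\delta^{-2/\theta_0}$. We apply
Lemma~\ref{lem:greedy} on the whole time axis, and then
Lemma~\ref{lem:packets}~iv). This gives
\[
f=\sum_{j=1}^Nc_jg_j\phi+w,\qquad|c_j|\le1,\qquad\|Uw\|_{L^\gamma(\R)}\lesssim\delta .
\]
Set $\Omega_j=\{X\in I\times\R^n\ ;\ |u(X)|\le2N|Ug_j\phi(X)|\}$. At a point of
$I\times\R^n$ lying in no $\Omega_j$, we have $|u|\le2|Uw|$. These points contribute
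$O(\delta^\gamma)$ to \eqref{eq:goal}, so it remains to integrate over
$\bigcup\Omega_j$.

Fix $\chi\in C_0^\infty(\{|x|<1\};[0,1])$ equal to $1$ for $|x|\le1/2$, and let
\[
P_R=\chi(D/R)\,\chi(x/R^3).
\]

\begin{lem}\label{lem:cluster}
Let $r\ge N^2$, $R=r^{30}$ and $g\in\G$. Let $\Omega$ be the union of the $\Omega_j$
such that $|g^{-1}g_j|\le r$. Then for every $\kappa>0$,
\[
\int_\Omega|u|^\gamma\lesssim_\kappa r^\kappa\delta^{2/n}\|P_Rg^{-1}f\|^2+r^{-1}.
\]
\end{lem}

\begin{proof}
By symmetry, we may take $g$ to be the identity. Write $\langle t\rangle=(1+t^2)^{1/2}$.
If $|g_j|\le r$, the formula for the Wigner function gives
\[
|U(t)g_j\phi(x)|=\pi^{-n/4}s(t)^{-n/2}e^{-|x-y(t)|^2/(2s(t)^2)},
\]
with $|y(t)|\le r\langle t\rangle$ and $\langle t\rangle/r\le s(t)\le r\langle t\rangle$.
As $2N\le r$, we get $|u|\le r^{1+n/2}$ on $\Omega$.

Let $L=r^{11}$ and $Q=\{|t|\le L,\ |x|\le L^2\}$. We have
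$\int|U(t)g_j\phi|^\gamma dx\lesssim r^2\langle t\rangle^{-2}$. For $|t|\le L$ and
$|x|\ge L^2$, we also have $|x-y(t)|/s(t)\ge L/(4r)$. So the integral of
$|Ug_j\phi|^\gamma$ outside $Q$ is $O(r^3/L)$. Since $\gamma\le6$,
\[
\int_{\Omega\setminus Q}|u|^\gamma\lesssim N(2N)^\gamma r^3/L\le r^{-1}.
\]

On $\Omega\cap Q$, write $u=u_1+u_2$ with $u_1=UP_Rf$. One of $|u_1|$, $|u_2|$ is at
least $|u|/2$, and $|u|^{4/n}\le r^6$. Hence
\[
|u|^\gamma\lesssim|u_1|^\gamma+r^6|u_2|^2 .
\]
To estimate $u_2$, we use
$1-P_R=(1-\chi(D/R))+\chi(D/R)(1-\chi(x/R^3))$. By \eqref{eq:kato}, the first
term contributes $O(L^2/R)$ to $\int_Q|u_2|^2$. For $|t|\le R$ and
$|x-y|\ge R^3/4$, the kernel of $U(t)\chi(D/R)$ is $O(|x-y|^{-k})$ for every $k$, by
non-stationary phase. So the second term contributes $O(1/R)$. Altogether,
$r^6\int_Q|u_2|^2\lesssim r^{-1}$.

The operator $P_R$ is the integral of $\tau_z$ against a measure whose total
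variation does not depend on $R$. Therefore $\delta_I(P_Rf)\lesssim\delta$. Moreover
$P_Rf$ has Fourier support in $\{|\xi|\le R\}$, and $\|P_Rf\|\le1$. After a
dilation, Proposition~\ref{prop:loc} applies on $I\cap[-L,L]$, which becomes an
interval of length at most $2LR^2$. It gives
$\int_{\Omega\cap Q}|u_1|^\gamma\lesssim_\kappa r^\kappa\delta^{2/n}\|P_Rf\|^2$.
\end{proof}

Distant clusters involve almost orthogonal parts of $f$. Indeed,
$\cN(P_R^*f')\lesssim R^C\|f'\|$ for every $f'\in L^2$, so
Lemma~\ref{lem:packets}~ii) gives $\|P_RgP_R^*\|_{L^2\to L^2}\lesssim R^C|g|^{-n/2}$.
With $r$ and $R$ as in Lemma~\ref{lem:cluster}, there is thus $b=b(n)\geq 1$ such that
this norm is at most $1/N$ when $|g|\ge r^b$. Consequently, for
$F\subset\{1,\dots,N\}$,
\begin{equation}\label{eq:orth}
\sum_{i\in F}\|P_Rg_i^{-1}f\|^2\le2\qquad
\text{if }|g_i^{-1}g_j|\ge r^b\text{ for all distinct }i,j\in F .
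\end{equation}
This is Schur's test for the block matrix $(P_Rg_i^{-1}g_jP_R^*)_{i,j\in F}$.

It remains to cover $\{1,\dots,N\}$ by a small number of such separated families.
Put $d(i,j)=\max(|g_i^{-1}g_j|,|g_j^{-1}g_i|)$. By \eqref{eq:size},
\[
d(i,i')\le d(i,j)\,d(j,i'),\qquad|g_i^{-1}g_j|\ge d(i,j)^{1/2}.
\]
Fix an integer $q\ge1$. Let $r_0=N$, $r_{k+1}=r_k^{4b+1}$, and
$\nu_k(i)=\#\{j\ ;\ d(i,j)\le r_k\}$. Since $1\le\nu_k(i)\le N$, every index belongs
to one of the sets
\[
F_k=\{i\ ;\ \nu_{k+1}(i)\le N^{1/q}\nu_k(i)\},\qquad0\le k<q .
\]
Let $F_k'$ be a maximal subset of $F_k$ whose distinct elements satisfy
$d(i,j)>r_k^2$. The balls of radius $r_k^2$ centered in $F_k'$ cover $F_k$. The balls
of radius $r_k$ with the same centers are disjoint.

Given $i\in F_k'$, consider the $j\in F_k'$ such that $d(i,j)\le r_k^{4b}$ and
$\nu_k(j)\ge\nu_k(i)$. Their balls of radius $r_k$ lie in the ball of radius $r_{k+1}$
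centered at $i$. So there are at most $N^{1/q}$ of them, including $i$. Color $F_k'$
greedily, in order of non-increasing $\nu_k$. This splits $F_k'$ into at most
$N^{1/q}$ families, within which $d(i,j)>r_k^{4b}$. Each family satisfies the
assumption of \eqref{eq:orth} with $r=r_k^2$.

We apply Lemma~\ref{lem:cluster} with $r=r_k^2$ and $g=g_i$, for each $i\in F_k'$ and
each $k<q$. Summing, and using \eqref{eq:orth}, we get for every $\kappa'>0$
\[
\int_{\bigcup\Omega_j}|u|^\gamma\lesssim_{\kappa'}
\sum_{k<q}\Big(N^{1/q}r_k^{2\kappa'}\delta^{2/n}+Nr_k^{-2}\Big)
\lesssim q\,N^{\frac1q+2\kappa'(4b+1)^q}\,\delta^{2/n}.
\]
We have used $Nr_k^{-2}\le N^{-1}\le\delta^{2/n}$. Recall that
$N\lesssim\delta^{-2/\theta_0}$. Taking first $q$ large, and then $\kappa'$ small,
proves \eqref{eq:goal}.

\subsection{Optimality}

\begin{lem}\label{lem:example}
For every integer $R\ge2$, there exists $f_R$ such that $\|f_R\|=1$,
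\begin{equation}\label{eq:ex1}
\delta_\R(f_R)\lesssim R^{-n/2}(\log R)^{1/2},
\end{equation}
and, for every $w\in L^2$,
\begin{equation}\label{eq:ex2}
\|Uw\|_{L^\gamma([0,R])}\gtrsim R^{-1/\gamma}|\ip w{f_R}| .
\end{equation}
\end{lem}

\begin{proof}
Fix $\varphi\in C_0^\infty(]0,1[^n)$ with $\|\varphi\|=1$. For independent uniform
signs $\omega_j$, let
\[
f_R=R^{-n/2}\sum_{j\in\{1,\dots,R\}^n}\omega_j\,\varphi(\cdot-j).
\]
By Lemma~\ref{lem:packets}~ii) and \eqref{eq:size},
$|\ip{f_R}{g\phi}|\lesssim R^{n/2}(R/|g|)^{n/2}$. This is $O(R^{-n/2})$ when
$|g|\ge R^3$. When $|g|\le R^3$, the parameters $h,1/h,t_0,z$ of $g$ are $O(R^C)$. On
that range, $g\phi\in L^2$ is a Lipschitz function of the parameters, with constant
$O(R^C)$. These packets therefore admit an $R^{-n}$-net in $L^2$ with $O(R^C)$
elements. For each element $G$ of the net, the inequalities of Bessel and
Hoeffding give
\[
\mathbb P\big(|\ip{f_R}G|>sR^{-n/2}\big)\le4e^{-s^2/4}.
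\]
Taking for $s$ a large multiple of $(\log R)^{1/2}$, we find signs for which
\eqref{eq:ex1} holds.

For $0\le t\le R$, we have
$\||x|U(t)f_R\|\le\||x|f_R\|+t\|\nabla f_R\|\lesssim R$. Since
$1/\gamma'=1/2+1/(n+2)$, H\"older's inequality with the weight $(1+|x|/R)^{-1}$ gives
$\|U(t)f_R\|_{L^{\gamma'}(\R^n)}\lesssim R^{2/\gamma}$. Hence
\[
|\ip w{f_R}|=\frac1R\Big|\int_0^R\ip{U(t)w}{U(t)f_R}\,dt\Big|
\lesssim R^{1/\gamma}\|Uw\|_{L^\gamma([0,R])}. \qedhere
\]
\end{proof}

By symmetry, we may assume that $I\supset[0,R]$. Take $w=f_R$ in \eqref{eq:ex2}. For
the datum $f_R$, we get
\begin{equation}\label{eq:ex3}
\cM=1,\qquad\cS\gtrsim R^{-1/\gamma}=(R^{-n/2})^{\frac1{n+2}},\qquad
\delta\lesssim R^{-n/2}(\log R)^{1/2}.
\end{equation}
Letting $R\to\infty$ shows that \eqref{eq:main} fails for $\theta>1/(n+2)$. The proof
of Theorem~\ref{theo:main} is complete.

\section{Proof of Theorem~\ref{theo:lin}: linearizability}\label{sec:lin}

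Write $F(z)=|z|^{4/n}z$ and $v=Uu_0$. By H\"older's inequality,
\begin{equation}\label{eq:F}
\|F(u)-F(\tilde u)\|_{L^{\gamma'}}\lesssim
\big(\|u\|_{L^\gamma}+\|\tilde u\|_{L^\gamma}\big)^{4/n}\|u-\tilde u\|_{L^\gamma}.
\end{equation}
Let $J\ni0$ be an interval, and $s=\|v\|_{L^\gamma(J)}$. By \eqref{eq:str} and
\eqref{eq:F}, there is $\eta_0=\eta_0(n)$ such that, if $s\le\eta_0$, the map
\[
u\mapsto v-i\lambda\int_0^tU(t-t')F(u(t'))\,dt'
\]
is a contraction on the ball of radius $2s$ of $L^\gamma(J)$. The mass plays no role
in this classical argument (see \cite[Section~4.7]{Caz}). Thus $u$ is defined on $J$,
and
\begin{equation}\label{eq:small}
\|u\|_{L^\gamma(J)}\le2s,\qquad
\|u-v\|_{L^\gamma(J)\cap L^\infty(J;L^2)}\lesssim s^{\gamma-1}.
\end{equation}

Now let $J$ have endpoints $0$ and $t$. Pair Duhamel's formula with $v(t)$. By
\eqref{eq:F} and \eqref{eq:small},
\[
\ip{u(t)-v(t)}{v(t)}=-i\lambda\int_0^t\!\!\int F(u)\overline v
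=-i\lambda\int_0^t\!\!\int|v|^\gamma+O\big(s^{\gamma+4/n}\big).
\]
Decreasing $\eta_0$ if necessary, we obtain
\begin{equation}\label{eq:phase}
\tfrac12s^\gamma\le|\ip{u(t)-v(t)}{v(t)}|\le\tfrac32s^\gamma
\qquad\text{if }s\le\eta_0 .
\end{equation}

\medskip
\noindent{\bf Proof of i).}
We may assume $\cS>0$. The $L^\gamma$ norm of $v$ on one of the two halves
$I\cap\R_\pm$ exceeds $\cS/2$. By continuity, there is $t\in I$ for which
$s=\min(\cS/2,\eta_0)$. The solution exists up to this time, and \eqref{eq:phase}
gives the lower bound on $\cP$. The inequality $\cP\le\cM\cD$ is the Cauchy--Schwarz
inequality.

\medskip
\noindent{\bf Proof of ii).}
The bounds on $\cP$ and $\cD$ follow from \eqref{eq:phase} and \eqref{eq:small}. For
$u_0\in H^1$, note that
$\|\nabla F(u)\|_{L^{\gamma'}}\lesssim\|u\|_{L^\gamma}^{4/n}\|\nabla u\|_{L^\gamma}$. If
$\eta_0$ is small and $C_1$ is large, the contraction therefore preserves the closed
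condition $\|\nabla u\|_{L^\gamma(I)}\le C_1\|\nabla u_0\|$. By \eqref{eq:str},
$\|\nabla(u-v)\|_{L^\infty(I;L^2)}\lesssim\cS^{4/n}\|\nabla u_0\|$.

\medskip
\noindent{\bf Proof of iii).}
Take a finite sum $u_0=\sum a_j\phi(\cdot-x_j)$, where $a_j>0$ and $\sum a_j^\gamma$ is
small. Let $u_j$ and $v_j$ be the nonlinear and free solutions with datum
$a_j\phi(\cdot-x_j)$. We fix the $a_j$, and let the mutual distances of the $x_j$ tend
to infinity. Then
\[
\cM^2\to\sum a_j^2,\qquad\cS^\gamma\to\|U\phi\|_{L^\gamma(I)}^\gamma\sum a_j^\gamma,
\qquad\Big\|F\Big(\sum u_j\Big)-\sum F(u_j)\Big\|_{L^{\gamma'}(I)}\to0 .
\]
The last two limits follow by approximating $v_j$ and $u_j$ in $L^\gamma$ by compactly
supported functions. In the same way, $\sum u_j$ is small in $L^\gamma(I)$ in the
limit, and so is $u$ by \eqref{eq:small}. Then \eqref{eq:str} and \eqref{eq:F} show
that $u-\sum u_j\to0$ in $L^\gamma(I)\cap L^\infty(I;L^2)$.

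Each $u_j-v_j$ is a translate of a fixed element of $C([0,1];L^2)$. Hence
\[
\cD^2\to\sup_{t\in I}\sum_j\|u_j(t)-v_j(t)\|^2 .
\]
This limit is comparable to $\sum a_j^{2\gamma-2}$. The upper bound comes from
\eqref{eq:small}, and the lower bound from \eqref{eq:phase} at $t=1$.

Let $N_1\ge1$ be the integer part of $(S_*^{\gamma-1}/D_*)^{n+2}$. Take $N_1$ amplitudes
equal to $S_*N_1^{-1/\gamma}$. For these,
\begin{gather*}
\sum a_j^\gamma=S_*^\gamma,\qquad
\sum a_j^2=S_*^2N_1^{\frac2{n+2}}\le(S_*^\gamma/D_*)^2\le M_*^2,\\
\sum a_j^{2\gamma-2}=S_*^{2\gamma-2}N_1^{-\frac2{n+2}}\in[D_*^2,2D_*^2].
\end{gather*}
Add $N_2$ amplitudes equal to $M_*N_2^{-1/2}$. They add $M_*^2$ to $\sum a_j^2$, and
their contribution to the other two sums tends to zero as $N_2\to\infty$. This proves
iii).

\section{Obstructions to linearizability}

\subsection{Size of the quadratic oscillations}

We prove Corollary~\ref{cor:obst}. The implicit constants may now depend on $M_0$. By
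conservation of mass, $\cD\le2M_0$ and $\cP\le2M_0^2$. Together with
Theorem~\ref{theo:lin}~ii), this shows that $\cP\lesssim\cS^\gamma$ and
$\cD\lesssim\cS^{\gamma-1}$, whether or not $\cS\le\eta_0$. Theorem~\ref{theo:main} then
gives
\[
\cP\lesssim\delta^{\theta\gamma},\qquad\cD\lesssim\delta^{\theta(\gamma-1)}.
\]
For $\theta=1/(n+2)$, these exponents equal $2/n$ and $(n+4)/(n(n+2))$. This proves the
first two inequalities, and also $\cP\lesssim\delta^2$ when $n=1$.

Let $n=1$, so that $\cS^3\lesssim\delta$. If $\cS>\eta_0$, then $\delta\gtrsim1$ and
$\cD\lesssim\delta^2$ trivially. Otherwise, we write $F(u)=F(v)+(F(u)-F(v))$ in Duhamel's
formula. By duality, \eqref{eq:F}, \eqref{eq:small} and Proposition~\ref{prop:1d},
\begin{align*}
\cD&\lesssim\sup_{\|f'\|=1}\int_I\!\int|v|^5|Uf'|+\cS^9\\
&\le\cS^3\sup_{\|f'\|=1}\Big(\int_I\!\int|v|^4|Uf'|^2\Big)^{1/2}+\cS^9
\lesssim\cS^3\delta+\cS^9\lesssim\delta^2 .
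\end{align*}

For the optimality, take the datum of \eqref{eq:ex3}. By Theorem~\ref{theo:lin}~i),
$\cD\ge\cP\gtrsim R^{-1}$, whereas $\delta\lesssim R^{-n/2}(\log R)^{1/2}$. So no exponent
smaller than $n/2$ is admissible, either for $\cP$ or for $\cD$. Multiplying the datum by
a fixed constant gives the same conclusion for any $M_0>0$.

\subsection{Profile decomposition}

The decomposition of Corollary~\ref{cor:prof} is the one given by
Lemma~\ref{lem:greedy}. By Theorem~\ref{theo:main}, its remainder satisfies
\[
\|Uw_\ell\|_{L^\gamma(I)}\lesssim\delta_I(w_\ell)^\theta\|w_\ell\|^{1-\theta}
\le\ell^{-\theta/2}\cM .
\]

Conversely, assume by symmetry that $I\supset[0,R]$. Consider any decomposition
$f_R=\sum_{j=1}^\ell c_jg_j\phi+w$ with $\sum|c_j|^2\le1$. Let $\ell$ be the integer part
of $c_0R^n/\log R$, where $c_0=c_0(n)$ is small. By \eqref{eq:ex1},
\[
|\ip w{f_R}|\ge1-\ell^{1/2}\delta_\R(f_R)\ge\tfrac12 .
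\]
For large $R$, \eqref{eq:ex2} then gives
\[
\|Uw\|_{L^\gamma(I)}\gtrsim R^{-1/\gamma}\gtrsim(\ell\log\ell)^{-\frac1{2(n+2)}},
\]
which rules out every $\theta>1/(n+2)$.

\begin{thebibliography}{99}

\bibitem{BV}
P.~B\'egout and A.~Vargas, \emph{Mass concentration phenomena for the
$L^2$-critical nonlinear Schr\"odinger equation}, Trans. Amer. Math. Soc.
\textbf{359} (2007), 5257--5282.

\bibitem{Bourgain91}
J.~Bourgain, \emph{Besicovitch type maximal operators and applications to Fourier
analysis}, Geom. Funct. Anal. \textbf{1} (1991), 147--187.

\bibitem{Bourgain98}
J.~Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS
with critical nonlinearity}, Internat. Math. Res. Notices (1998), no.~5, 253--283.

\bibitem{BD}
J.~Bourgain and C.~Demeter, \emph{The proof of the $l^2$ decoupling conjecture},
Ann. of Math. (2) \textbf{182} (2015), 351--389.

\bibitem{BDguide}
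J.~Bourgain and C.~Demeter, \emph{A study guide for the $l^2$ decoupling theorem},
Chinese Ann. Math. Ser. B \textbf{38} (2017), 173--200.

\bibitem{CIW}
A.~Carbery, M.~Iliopoulou, and H.~Wang, \emph{Some sharp inequalities of
Mizohata--Takeuchi-type}, arXiv:2302.11877.

\bibitem{CFG}
R.~Carles, C.~Fermanian-Kammerer, and I.~Gallagher, \emph{On the role of quadratic
oscillations in nonlinear Schr\"odinger equations}, J. Funct. Anal. \textbf{203}
(2003), 453--493.

\bibitem{CK}
R.~Carles and S.~Keraani, \emph{On the role of quadratic oscillations in nonlinear
Schr\"odinger equations II. The $L^2$-critical case}, Trans. Amer. Math. Soc.
\textbf{359} (2007), 33--62; arXiv:math/0404201.

\bibitem{Caz}
T.~Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in
Mathematics, vol.~10, Amer. Math. Soc., 2003.

\bibitem{CS}
P.~Constantin and J.-C. Saut, \emph{Local smoothing properties of dispersive
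equations}, J. Amer. Math. Soc. \textbf{1} (1988), 413--439.

\bibitem{Folland}
G.~B. Folland, \emph{Harmonic analysis in phase space}, Ann. of Math. Studies,
vol.~122, Princeton Univ. Press, 1989.

\bibitem{FLLS}
R.~L. Frank, M.~Lewin, E.~H. Lieb, and R.~Seiringer, \emph{Strichartz inequality for
orthonormal functions}, J. Eur. Math. Soc. \textbf{16} (2014), 1507--1526.

\bibitem{GIOW}
L.~Guth, A.~Iosevich, Y.~Ou, and H.~Wang, \emph{On Falconer's distance set problem in
the plane}, Invent. Math. \textbf{219} (2020), 779--830.

\bibitem{JKV}
C.~Jao, R.~Killip, and M.~Visan, \emph{Mass-critical inverse Strichartz theorems for
1d Schr\"odinger operators}, Rev. Mat. Iberoam. \textbf{35} (2019), 703--730.

\bibitem{KMV}
R.~Killip, J.~Murphy, and M.~Visan, \emph{The scattering map determines the
nonlinearity}, Proc. Amer. Math. Soc. \textbf{151} (2023), 2543--2557.

\bibitem{KV}
R.~Killip and M.~Visan, \emph{Nonlinear Schr\"odinger equations at critical
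regularity}, Evolution equations, Clay Math. Proc., vol.~17, Amer. Math. Soc., 2013,
pp.~325--437.

\bibitem{MZ}
S.~Mallat and Z.~Zhang, \emph{Matching pursuits with time-frequency dictionaries},
IEEE Trans. Signal Process. \textbf{41} (1993), 3397--3415.

\bibitem{MV}
F.~Merle and L.~Vega, \emph{Compactness at blow-up time for $L^2$ solutions of the
critical nonlinear Schr\"odinger equation in 2D}, Internat. Math. Res. Notices (1998),
no.~8, 399--425.

\bibitem{MVV}
A.~Moyua, A.~Vargas, and L.~Vega, \emph{Restriction theorems and maximal operators
related to oscillatory integrals in $\R^3$}, Duke Math. J. \textbf{96} (1999),
547--574.

\bibitem{OT}
T.~Ozawa and Y.~Tsutsumi, \emph{Space-time estimates for null gauge forms and
nonlinear Schr\"odinger equations}, Differential Integral Equations \textbf{11}
(1998), 201--222.

\bibitem{Rumin}
M.~Rumin, \emph{Balanced distribution-energy inequalities and related entropy
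bounds}, Duke Math. J. \textbf{160} (2011), 567--597.

\bibitem{Tao99}
T.~Tao, \emph{The Bochner--Riesz conjecture implies the restriction conjecture}, Duke
Math. J. \textbf{96} (1999), 363--375.

\bibitem{WW}
H.~Wang and S.~Wu, \emph{Restriction estimates using decoupling theorems and two-ends
Furstenberg inequalities}, arXiv:2411.08871.

\bibitem{WZ}
H.~Wang and L.~Zhang, \emph{Refinements of the 2-dimensional Strichartz estimate on
the maximum wave packet}, arXiv:1611.10275.

\end{thebibliography}

\end{document}
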